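\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{mathpazo}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}[1]{{\varepsilon_#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pk}{\mathfrak{a}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the mesoscopic asymptotics of the two-periodic weighted Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bain found the local asymptotics of the inverse Kasteleyn matrix of the two-periodic Aztec diamond of size $4m$, with weights $1$ and $1-Bm^{-1/2}$, at a distance of order $m^{1/2}$ from the center along a diagonal. We give a short proof of this theorem, with the same error term, starting from the definition of the Kasteleyn matrix. The inverse is a difference of two massive Green functions plus one double integral over the unit circle and a pair of real slits. On these contours the integrand has a Gaussian limit, so no steepest descent analysis is needed. The estimate of the double integral holds for any two vertices within distance $O(m^{1/2})$ of the center.
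\end{abstract}

\section{Introduction}

\subsection{Overview}

In a \textit{dimer model} one chooses a perfect matching of a weighted graph with probability proportional to its weight. If the graph is planar and bipartite, the probability of seeing a given set of edges is expressed by a minor of the inverse of the \textit{Kasteleyn matrix}, a signed and weighted adjacency matrix \cite{Kenyon97}. Local statistics are therefore determined by the asymptotics of this inverse.

The \textit{two-periodic weighted Aztec diamond} shows all three phases of \cite{KOS}: it has frozen corners, an ordered center, and a disordered region between them. Chhita and Young \cite{CY} found a generating function for its inverse Kasteleyn matrix, and Chhita and Johansson \cite{CJ} reduced it to a whole-plane term and four double integrals. Duits and Kuijlaars \cite{DK} obtained a more compact formula for the kernel of the associated particle process, in terms of a $2\times2$ transfer matrix and its spectral projection. This was extended to other periodic weights in \cite{BD,Berggren,BB}.

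Bain \cite{Bain} let the weights tend to the uniform ones at the rate for which the ordered region is as large as the correlation length inside it. She expanded the inverse Kasteleyn matrix in this \textit{mesoscopic limit} and found a new term, given by four double integrals and one single integral. Her proof, the only one we know of, starts from the formula of \cite{CJ}. It expands the integrands through several orders of cancellation, carries out a steepest descent analysis in three cases, and treats the whole-plane term with incomplete elliptic integrals. Vertices at mesoscopic distance from each other were studied in the whole plane in \cite{Chhita,Mason}, and conjecturally and numerically in the Aztec diamond in \cite{Bain2}.

\subsection{Informal description of our results}

We reprove Bain's theorem in three steps.

First, we write the inverse Kasteleyn matrix as a whole-plane term plus one double integral. We check this formula directly, and the boundary conditions reduce to Cauchy's integral formula. No earlier formula for the Aztec diamond is used.

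Second, we keep one variable of the double integral on the unit circle and put the other on the branch cuts. The large factor of the integrand is then a power of $\cos/\cosh$, which tends to a Gaussian. The contours do not meet and do not depend on the vertices, and every other factor is needed only to leading order. The result is one real double integral. Bain's five integrals, and her case distinction, appear only when we rewrite this limit in her notation.

Third, the whole-plane term is a difference of two values of the massive Green function of $\mathbb Z^2$. Bain's local coefficients turn out to be a difference and an average of two values of the potential kernel.

Several of these ideas are borrowed. Our exact formula is a variant of that of Duits and Kuijlaars, and the device of exchanging one spectral projection for the other appears in \cite{DK,Berggren}. Contour integral formulas for Aztec diamonds have been verified by multiplying by the Kasteleyn matrix in \cite{CJY,BB,BdT}. Expressing an inverse Kasteleyn matrix by Green functions is standard; see \cite{Kenyon02} for the critical case and \cite{Chhita,dT,BMR} for the massive case. What we add is a form of the exact formula whose verification and mesoscopic limit are both short, and the resulting proof. Apart from elementary analysis, the proof of the theorem quotes only two classical expansions of the complete elliptic integral, stated in Equation~\ref{eq:elliptic}.

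\section{Main result}

\subsection{Definition of model}

We use the conventions of \cite{CJ,Bain}. Let $n=4m$, $e_1=(1,1)$ and $e_2=(-1,1)$. A point $x\in\mathbb Z^2$ is \textit{white} if $x_1$ is odd and $x_2$ is even, and \textit{black} if $x_1$ is even and $x_2$ is odd. In either case its \textit{type} $\varepsilon(x)\in\{0,1\}$ is defined by $x_1+x_2\equiv2\varepsilon(x)+1 \pmod 4$. The Aztec diamond graph $\Gamma$ consists of the white and black points of $[0,2n]^2$, with an edge between points that differ by $\pm e_1$ or $\pm e_2$. Its white and black vertices of type $\varepsilon$ form the sets $\mathtt W_\varepsilon$ and $\mathtt B_\varepsilon$.

Let $0<a<1$. The nonzero entries of the Kasteleyn matrix are
\begin{equation}\label{eq:K}
\begin{aligned}
K_a(x+e_1,x)&=a^{1-\varepsilon},&\qquad K_a(x-e_1,x)&=a^{\varepsilon},\\
K_a(x+e_2,x)&=ia^{1-\varepsilon},& K_a(x-e_2,x)&=ia^{\varepsilon},
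\end{aligned}
\qquad x\in\mathtt W_\varepsilon .
\end{equation}
The same formulas define an operator $\KK_a$ on the whole lattice.

Throughout, $x$ is white of type $\e1$, $y$ is black of type $\e2$, and
\[
\sigma_1=(-1)^{\e1},\qquad \sigma_2=(-1)^{\e2},\qquad
\zeta(x,y)=(-1)^{(y_2-x_1)/2},\qquad
\Sigma(x,y)=\begin{cases}1&\e1\ne\e2,\\ i&\e1=\e2.\end{cases}
\]
If $y-x=\nu_1e_1+\nu_2e_2$, then $\Sigma=1$ when $\nu_1$ is odd and $\Sigma=i$ when $\nu_2$ is odd. On an edge, $K_a(y,x)$ is $\Sigma(x,y)$ times the weight of the edge, which is $a$ if $\zeta(x,y)=1$ and $1$ if $\zeta(x,y)=-1$.

\subsection{Main theorem}\label{sec:main}

We first recall the quantities in Bain's statement. Fix $B>0$ and $\alpha<0$. All square roots are principal. Write
\[
w_\pm=\sqrt{1/2\pm2iw},\qquad z_\pm=\sqrt{1/2\pm2iz}.
\]
These functions are holomorphic off the \textit{upper cut} $i[1/4,\infty)$ and the \textit{lower cut} $-i[1/4,\infty)$. For $j,k\in\{0,1\}$ let
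\begin{multline}\label{eq:A}
A^{j,k}(w,z)=\frac{-\sigma_1\sigma_2}{w_-w_+z_-z_+}\Big[2i(w-z)+\sigma_1\sigma_2\big(w_-+(-1)^jz_-\big)\big((-1)^kw_++z_+\big)\\
+\Big(\sigma_1\big(w_-+(-1)^jz_-\big)+\sigma_2\big((-1)^kw_++z_+\big)\Big)\big(w_-z_++(-1)^{j+k}w_+z_-\big)\Big]
\end{multline}
and
\[
g_{j,k}(w,z)=B^2\Big(-2i(w-z)+\alpha\big(w_--(-1)^kw_+-(-1)^jz_-+z_+\big)\Big).
\]

Let $\varphi_k(w)=-2iw+\alpha(w_--(-1)^kw_+)$. The saddle points of $\varphi_0$, which solve $1/w_-+1/w_+=-2/\alpha$, are denoted by $\pm\eta$. The contour $\CC_0$ is built from steepest descent paths of $\varphi_0$ as follows.
\begin{itemize}
\item If $-1/\sqrt2<\alpha<0$, then $\eta\in i(0,1/4)$, and $\CC_0$ is the path through $-\eta$ in the lower half plane.
\item If $\alpha=-1/\sqrt2$, then $\eta=0$, and $\CC_0$ consists of the paths leaving $0$ at angles $-\pi/6$ and $-5\pi/6$.
\item If $\alpha<-1/\sqrt2$, then $\eta>0$. The paths through $\eta$ and $-\eta$ each run from the upper cut to infinity in the lower half plane, and $\CC_0$ consists of these paths joined around the upper cut.
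\end{itemize}
The contour $\CC_1$ is the steepest descent path of $\varphi_1$ through its saddle point in $-i(0,1/4)$. Both contours go to infinity in the lower half plane, with one end on each side of the lower cut. Let $\CC_j'$ be the mirror image of $\CC_j$ in the real axis, and orient all contours from right to left. Set
\[
I^{j,k}=\int_{\CC_k}dw\int_{\CC_j'}dz\,\frac{A^{j,k}(w,z)}{i(z-w)}\,e^{g_{j,k}(w,z)},
\qquad
I_0=\int_{-\eta}^{\eta}\frac{1+\sigma_2w_-+\sigma_1w_+}{w_-w_+}\,dw .
\]
In \cite{Bain} the integrals $I^{0,0},I^{1,0},I^{0,1},I^{1,1}$ are called $I_1,I_2,I_3,I_4$. Let
\[
\psi=\frac1{32\pi^2}\sum_{j,k=0}^1(-1)^{j+k}I^{j,k},
\qquad
\psi^*(\alpha,\e1,\e2)=\begin{cases}\psi&-1/\sqrt2\le\alpha<0,\\ \psi+I_0/(4\pi)&\alpha<-1/\sqrt2.\end{cases}
\]

It remains to define the local coefficients. Let $z_*=-3+2\sqrt2$. For $-1<z\le z_*$ let
\[
Q(z)=\sqrt{-1-6z-z^2},\qquad
b(z)=-\frac12\log\frac{4\sqrt2\,(1+z)}{1-z+Q(z)},\qquad
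\tau_l(z)=\frac{\vartheta^l+\vartheta^{-l}}2,
\]
where $\vartheta+\vartheta^{-1}=-(4+z+z^{-1})$. If $y-x=\nu_1e_1+\nu_2e_2$, define integers $k,l\ge0$ by
\begin{equation}\label{eq:kl}
\{|\nu_1|,|\nu_2|\}=\{2k+1,\,2l\},
\end{equation}
and set
\begin{align}
c_0(y-x)&=\frac1\pi\int_{-1}^{z_*}\frac{z^k\tau_l(z)}{Q(z)}\,dz,\label{eq:c0}\\
c_2(y-x)&=\frac{(-1)^l}\pi\Bigg(\int_{-1}^{z_*}\Big(\frac{(-z)^k}2+\sum_{j=0}^{k-1}(-z)^j\Big)\frac{\tau_l(z)}{Q(z)}\,dz-\log2-\int_{-1}^{z_*}\tau_l'(z)b(z)\,dz\Bigg).\label{eq:c2}
\end{align}

\begin{theorem}[{Bain \cite[Theorem 2.1]{Bain}}]\label{thm:main}
Fix $B>0$ and $\alpha<0$, and let $h=Bm^{-1/2}$ and $a=1-h$. Suppose that all coordinates of $x\in\mathtt W_\e1$ and $y\in\mathtt B_\e2$ equal $4m+2m^{1/2}\alpha B+O(1)$. Then, as $m\to\infty$,
\begin{multline*}
K_a^{-1}(x,y)=\frac1{\Sigma(x,y)}\Bigg(c_0(y-x)\Big(1+\frac h2\Big)\\
+\zeta(x,y)\,h\Big(\frac{\log h}{2\pi}+c_2(y-x)+\psi^*(\alpha,\e1,\e2)\Big)\Bigg)+O(m^{-1}\log m).
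\end{multline*}
\end{theorem}

The vertices $x$ and $y$ need not be adjacent. When they are, we obtain the one-point function.

\begin{corollary}[\cite{Bain}]\label{cor:onepoint}
If in addition $(x,y)$ is an edge, the probability that it is covered by a dimer is
\[
\frac14+\zeta(x,y)\,h\Big(\frac{\log h-2\log2}{2\pi}+\psi^*(\alpha,\e1,\e2)\Big)+O(m^{-1}\log m).
\]
\end{corollary}

\subsection{Overview of paper}

Section~\ref{sec:results} states the exact formula and the asymptotics of its two terms, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:onepoint}. The formula is proved in Section~\ref{sec:formula}. The two terms are treated in Sections~\ref{sec:R} and~\ref{sec:plane}.

\section{Main asymptotic results and proof of main theorem}\label{sec:results}

\subsection{Definitions and inverse Kasteleyn matrix formula}

Let $N=2m$. We use centered coordinates
\begin{equation}\label{eq:coords}
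x=(n+2r-1,\;n+2s),\qquad y=(n+2r',\;n+2s'+1),
\end{equation}
in which
\begin{equation}\label{eq:signs}
\sigma_1=(-1)^{r+s+1},\qquad\sigma_2=(-1)^{r'+s'},\qquad\zeta(x,y)\,\sigma_2=-(-1)^{r-r'}.
\end{equation}
The rows and columns of $2\times2$ matrices are indexed by $0$ and $1$, and scalars stand for multiples of the identity. Let $\chi(u)=(u+u^{-1})/2$ and
\[
L(u)=\begin{pmatrix}iu&1\\a&iau\end{pmatrix},\quad
M(u)=\begin{pmatrix}ia&au\\u&i\end{pmatrix},\quad
D(u)=\frac12\begin{pmatrix}a^{-1}-a&i(u-u^{-1})\\i(u-u^{-1})&a-a^{-1}\end{pmatrix}.
\]
The matrices $L$ and $M$ will record the edges to the left and to the right of a black vertex. Both have determinant $-a(1+u^2)$. For the \textit{transfer matrix} $T=LM^{-1}$, multiplying out gives
\begin{equation}\label{eq:T}
T(u)^{\pm1}=\frac{\chi(a)\pm D(u)}{\chi(u)},\qquad D(u)^2=\chi(a)^2-\chi(u)^2 .
\end{equation}

Let $\Lambda=\{u\in\mathbb R:|u|\le a\text{ or }|u|\ge a^{-1}\}$ and $\Omega=\mathbb C\setminus\Lambda$. On $\Omega$ the function $\chi(a)^2-\chi(u)^2$ avoids $(-\infty,0]$, so
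\[
\delta(u)=\sqrt{\chi(a)^2-\chi(u)^2},\qquad
\lambda(u)=\frac{\chi(u)}{\chi(a)+\delta(u)},\qquad
F_\pm(u)=\frac12\Big(1\pm\frac{D(u)}{\delta(u)}\Big)
\]
are holomorphic there. So are $\lambda L^{-1}$ and $\lambda M^{-1}$, because $\lambda(\pm i)=0$. Equation~\ref{eq:T} gives $TF_\pm=F_\pm T=\lambda^{\mp1}F_\pm$. Since $L^{-1}T=M^{-1}$, it follows that
\begin{equation}\label{eq:modes}
L^{-1}T^rF_+=\lambda^{-r}\,(\lambda M^{-1})F_+,\qquad
L^{-1}T^rF_-=\lambda^{r-1}\,(\lambda L^{-1})F_-\qquad(r\in\mathbb Z).
\end{equation}

Let $y\in\Gamma$, so that $|r'|\le N$, and let $x$ be any white point. Define
\[
\Phi(u)=\chi(u)^{-N}u^sL(u)^{-1}T(u)^r,\qquad
\Psi(v)=\chi(v)^Nv^{-s'-1}T(v)^{-r'} .
\]
By Equation~\ref{eq:T}, $\Psi$ is a Laurent polynomial. Let $\gamma$ be the positively oriented boundary of the annulus $a^{1/2}<|u|<a^{-1/2}$, and set
\begin{align}
\mathsf S&=\pm\frac1{2\pi i}\oint_{|v|=1}\Phi(v)F_\pm(v)\Psi(v)\,dv
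\qquad\text{(upper signs if $r\le r'$, lower signs if $r>r'$)},\label{eq:S}\\
\mathsf R&=\frac1{(2\pi i)^2}\oint_{|v|=1}dv\int_\gamma du\;\frac{\Phi(u)D(u)\Psi(v)}{2\delta(u)\,(u-v)}.\label{eq:R}
\end{align}
The integrand of $\mathsf S$ is $v^{s-s'-1}L^{-1}T^{r-r'}F_\pm$. By Equation~\ref{eq:modes} it is holomorphic in $\Omega$. It is also bounded on the unit circle uniformly in $(r,s)$, since $|\lambda|\le1$ there. We write
\[
\KK_a^{-1}(x,y)=(-1)^{r-r'}\,\mathsf S_{\e1\e2}.
\]

\begin{theorem}\label{thm:formula}
The function $f=\KK_a^{-1}(\cdot,y)$ is a bounded solution of $\KK_af=\mathbf 1_y$ on the whole lattice. For $x,y\in\Gamma$,
\[
K_a^{-1}(x,y)=\KK_a^{-1}(x,y)+\zeta(x,y)\,\sigma_2\,\mathsf R_{\e1\e2}.
\]
\end{theorem}

\subsection{Statement of asymptotic results}

Now let $a=1-h$ with $h=Bm^{-1/2}$. For $\xi,\xi'\in\mathbb R^2$ define
\[
U=\begin{pmatrix}-i&1\\1&-i\end{pmatrix},\qquad
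E(q)=\begin{pmatrix}1&iq\\iq&-1\end{pmatrix},\qquad
X_\xi(q)=\exp\Big(B^2\big(-q^2+\xi_1E(q)+\xi_2q\big)\Big),
\]
and, with $q$ and $t$ real,
\begin{equation}\label{eq:J}
\mathsf J(\xi,\xi')=\frac1{4\pi^2}\int_{|q|>1}\frac{\sgn(q)\,dq}{\sqrt{q^2-1}}\int_{-\infty}^\infty dt\;\frac{U\,E(q)\,X_\xi(q)\,X_{\xi'}(it)^{-1}}{q-it}.
\end{equation}
The integral converges because of the factor $e^{-B^2(q^2+t^2)}$.

\begin{theorem}\label{thm:R}
Suppose that $x=(n,n)+2Bm^{1/2}\xi+O(1)$ and $y=(n,n)+2Bm^{1/2}\xi'+O(1)$. Then, uniformly for $\xi,\xi'$ in bounded sets,
\[
\mathsf R_{\e1\e2}=h\,\mathsf J(\xi,\xi')_{\e1\e2}+O(h^2).
\]
\end{theorem}

\begin{lemma}\label{lem:psi}
If $\xi=(\alpha,\alpha)$ with $\alpha<0$, then $\sigma_2\,\Sigma(x,y)\,\mathsf J(\xi,\xi)_{\e1\e2}=\psi^*(\alpha,\e1,\e2)$.
\end{lemma}

\begin{theorem}\label{thm:plane}
If $y-x$ is bounded, then
\[
\Sigma(x,y)\,\KK_a^{-1}(x,y)=c_0(y-x)\Big(1+\frac h2\Big)+\zeta(x,y)\,h\Big(\frac{\log h}{2\pi}+c_2(y-x)\Big)+O(h^2|\log h|).
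\]
\end{theorem}

\begin{remark}
The function $\mathsf J$ is entire in $(\xi,\xi')$. Hence $\psi^*$ is real analytic in $\alpha$, including at $\alpha=-1/\sqrt2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:onepoint}}

\begin{proof}
By Theorem~\ref{thm:formula}, Theorem~\ref{thm:R} and Lemma~\ref{lem:psi},
\[
K_a^{-1}(x,y)=\KK_a^{-1}(x,y)+\frac{\zeta(x,y)}{\Sigma(x,y)}\,h\,\psi^*(\alpha,\e1,\e2)+O(h^2).
\]
Inserting Theorem~\ref{thm:plane} gives Theorem~\ref{thm:main}.

The probability of an edge is $K_a(y,x)K_a^{-1}(x,y)$ \cite{Kenyon97}, and $K_a(y,x)=\Sigma\cdot\big(1-\frac h2(1+\zeta)\big)$. For an edge we have $k=l=0$. Since $\int_{-1}^{z_*}dz/Q=\pi/4$, this gives $c_0=1/4$ and $c_2=1/8-(\log2)/\pi$. Multiplying out proves the corollary.
\end{proof}

\section{Proof of the inverse Kasteleyn matrix formula}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
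Write $L=L_0+uL_1$ and $M=M_0+uM_1$. For a vector or matrix valued function $\mathsf f$ on $\mathbb Z^2$, let
\[
(\mathcal K\mathsf f)(r,s)=L_0\mathsf f(r,s)+L_1\mathsf f(r,s+1)-M_0\mathsf f(r+1,s)-M_1\mathsf f(r+1,s+1).
\]
The four arguments on the right are the coordinates of the neighbors $\tilde y-e_1$, $\tilde y+e_2$, $\tilde y-e_2$, $\tilde y+e_1$ of the black point $\tilde y=(n+2r,n+2s+1)$. A step $\pm e_1$ changes the type and a step $\pm e_2$ preserves it. So Equation~\ref{eq:K} says that, for vector valued $\mathsf f$,
\begin{equation}\label{eq:dictionary}
f(x)=(-1)^r\,\mathsf f(r,s)_{\varepsilon(x)}
\quad\Longrightarrow\quad
(\KK_af)(\tilde y)=(-1)^r\,(\mathcal K\mathsf f)(r,s)_{\varepsilon(\tilde y)}.
\end{equation}

\textit{The equation.} Fix $y$, and regard $\Phi$, $\mathsf S$ and $\mathsf R$ as functions of $(r,s)$. The operator $\mathcal K$ sends $u^s\mathsf g_r$ to $u^s(L\mathsf g_r-M\mathsf g_{r+1})$, and $ML^{-1}T=1$. Hence $\mathcal K\Phi=0$, and so $\mathcal K\mathsf R=0$. In the same way $\mathcal K\mathsf S$ vanishes for $r\ne r'$, while
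\[
(\mathcal K\mathsf S)(r',s)=\frac1{2\pi i}\oint_{|v|=1}v^{s-s'-1}(F_++F_-)\,dv=\mathbf 1_{s=s'}.
\]
Apply Equation~\ref{eq:dictionary} to column $\e2$ of these matrices. It shows that the bounded function $\KK_a^{-1}(\cdot,y)$ and the function
\[
f(x)=(-1)^{r-r'}(\mathsf S-\mathsf R)_{\e1\e2}
\]
both solve $\KK_af=\mathbf 1_y$.

\textit{The boundary condition.} The white points outside $\Gamma$ that are adjacent to $\Gamma$ have $r\in\{-N,N+1\}$ and $|s|\le N$. We claim that $f$ vanishes at these points.

For $|s|\le N$, the rational function $\Phi$ has no poles other than $\pm i$ and is $O(1/u)$ at infinity. Therefore $\Phi(u)/(u-v)$ integrates to zero over each of the two circles of $\gamma$. Since $D/(2\delta)=\pm(F_\pm-\frac12)$, we may replace $D/(2\delta)$ in Equation~\ref{eq:R} by either $F_+$ or $-F_-$. By Equation~\ref{eq:modes},
\[
\Phi F_+=u^s(\lambda/\chi)^N(\lambda M^{-1})F_+\ \text{ if }r=-N,\qquad
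\Phi F_-=u^s(\lambda/\chi)^N(\lambda L^{-1})F_-\ \text{ if }r=N+1 .
\]
Both functions are holomorphic in $\Omega$. We have $r\le r'$ in the first case and $r>r'$ in the second. In both cases Cauchy's integral formula in the annulus gives $\mathsf R=\mathsf S$, which proves the claim.

The restriction of $f$ to $\Gamma$ thus solves $K_af=\mathbf 1_y$. This holds for every $y\in\Gamma$ and $K_a$ is square, so $f(x)=K_a^{-1}(x,y)$. Equation~\ref{eq:signs} gives the stated sign.
\end{proof}

\section{Asymptotics of $\mathsf R$}\label{sec:R}

\subsection{The Gaussian limit}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $\kappa=-\log a=h+O(h^2)$. Then
\begin{equation}\label{eq:scaling}
m\kappa^2=B^2+O(\kappa),\qquad \kappa\cdot(r,s)=B^2\xi+O(\kappa),\qquad\kappa\cdot(r',s')=B^2\xi'+O(\kappa).
\end{equation}
We take $m$ large, and write $C$ for constants that do not depend on $m$ or on the variables of integration.

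\textit{A real integral.} Collapse $\gamma$ onto the two sides of $\Lambda$. This is allowed because $\Phi D/\delta$ is bounded near $0$, is $O(1/u)$ at infinity, and has inverse square root singularities at the endpoints of $\Lambda$.

Let $Z=\operatorname{diag}(1,-1)$. Replacing $u$ by $-u$ turns $L$, $T$, $D$, $\delta$ into $-ZLZ$, $-ZTZ$, $ZDZ$, $\delta$. By Equation~\ref{eq:signs}, $\Phi(-u)=\sigma_1Z\Phi(u)Z$ and $\Psi(-v)=-\sigma_2Z\Psi(v)Z$. So the $(\e1,\e2)$ entry of the integrand of $\mathsf R$ is invariant under $(u,v)\mapsto(-u,-v)$, and the positive and negative halves of $\Lambda$ contribute equally.

On the positive half put $u=e^{\kappa q}$ with $|q|>1$. The upper side is traversed from left to right, and $\delta=-i\sgn(q)|\delta|$ there. On the lower side both the direction and the sign are reversed. On the unit circle put $v=\pm e^{i\kappa t}$ with $|t|\le\pi/(2\kappa)$. We obtain
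\begin{equation}\label{eq:real}
\mathsf R_{\e1\e2}=\frac\kappa{2\pi^2}\sum_\pm\int_{|q|>1}\sgn(q)\,dq\int_{|t|\le\pi/(2\kappa)}dt\;\frac\kappa{u-v}\,W_{\e1\e2},
\qquad
W=u\Phi(u)\,\frac{D(u)}{|\delta(u)|}\,v\Psi(v).
\end{equation}

\textit{A global bound.} We have
\begin{equation}\label{eq:delta}
|\delta(u)|^2=\sinh\big(\kappa(|q|-1)\big)\sinh\big(\kappa(|q|+1)\big)\ge\kappa^2(q^2-1).
\end{equation}
At a point $\pm e^\omega$ with $\omega\in\mathbb C$ we have $\|D\|\le\sinh\kappa+\sinh|\omega|$, and hence $\|\chi T\|,\|\chi T^{-1}\|\le e^{\kappa+|\omega|}$ by Equation~\ref{eq:T}. In particular $\|D(u)\|\le2\kappa e^{|q|}$. Moreover $uL(u)^{-1}$ is bounded for $u>0$, the integers $r,s,r',s'$ are $O(1/\kappa)$, and $N-|r'|\ge m$. Together these give
\[
\|W\|\le\frac{Ce^{C\ell}}{\sqrt{q^2-1}}\Big(\frac{\cos\kappa t}{\cosh\kappa q}\Big)^m,\qquad\text{where }\ell=|q|+|t|\ge1.
\]
Now $\log\cosh\theta\ge\frac13\min(\theta^2,|\theta|)$ for real $\theta$, and $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$. Since $m\kappa^2\ge B^2$, the last factor is at most $\exp\big(-\frac13B^2(t^2+\min(q^2,|q|/\kappa))\big)$. For small $\kappa$ we conclude that
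\begin{equation}\label{eq:bound}
\|W\|\le\frac{Ce^{-\ell}}{\sqrt{q^2-1}}.
\end{equation}
In Equation~\ref{eq:real} we always have $|u-v|\ge1-a\ge\kappa/2$, and for the minus sign we have $|u-v|\ge1$. By Equation~\ref{eq:bound}, the term with the minus sign contributes $O(\kappa^2)$ to $\mathsf R_{\e1\e2}$, and so does the region $\ell>\kappa^{-1/2}$.

\textit{Taylor expansion.} It remains to consider $v=e^{i\kappa t}$ and $\kappa\ell^2\le1$. There
\[
\log T(u)=\kappa E(q)+O(\kappa^2\ell^2),\qquad N\log\chi(u)=B^2q^2+O(\kappa\ell^2),
\]
and the same holds with $(v,it)$ in place of $(u,q)$. Using Equation~\ref{eq:scaling} and the matrix inequality $\|e^{P+P'}-e^P\|\le\|P'\|e^{\|P\|+\|P'\|}$, we get
\[
\chi(u)^{-N}u^sT(u)^r=X_\xi(q)+O\big(\kappa e^{C\ell-B^2q^2}\big),\qquad
v\Psi(v)=X_{\xi'}(it)^{-1}+O\big(\kappa e^{C\ell-B^2t^2}\big).
\]
The remaining factors are
\[
uL(u)^{-1}=\frac U2+O(\kappa\ell),\qquad
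\frac{D(u)}{|\delta(u)|}=\frac{E(q)+O(\kappa\ell)}{\sqrt{q^2-1}},\qquad
\frac\kappa{u-v}=\frac{1+O(\kappa\ell)}{q-it},
\]
where the second expansion uses the product in Equation~\ref{eq:delta}. Therefore
\[
\frac{\kappa\,W}{u-v}=\frac{U\,E(q)\,X_\xi(q)\,X_{\xi'}(it)^{-1}}{2(q-it)\sqrt{q^2-1}}+O\bigg(\frac{\kappa\,e^{C\ell-B^2(q^2+t^2)}}{\sqrt{q^2-1}}\bigg).
\]
The error integrates to $O(\kappa)$, and the integral of the main term over $\ell>\kappa^{-1/2}$ is exponentially small. Hence $\mathsf R_{\e1\e2}=\kappa\,\mathsf J(\xi,\xi')_{\e1\e2}+O(\kappa^2)$.
\end{proof}

\subsection{Comparison with Bain's integrals}

The parameter $m$ plays no role in this subsection. We factor Bain's integrand and collapse her contours onto the cuts.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
\textit{The integrand.} Write $X=X_{(\alpha,\alpha)}$. For given $j,k$ put
\[
p=w_-,\qquad q=-(-1)^kw_+,\qquad p'=(-1)^jz_-,\qquad q'=-z_+ .
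\]
Then $p^2+q^2=p'^2+q'^2=1$ and $pqp'q'=(-1)^{j+k}w_-w_+z_-z_+$. Also
\[
2i(w-z)=q^2-q'^2,\qquad dw\,dz=-qq'\,dq\,dq',\qquad g_{j,k}=B^2\big(q'^2-q^2+\alpha(p+q-p'-q')\big).
\]
By the identity $(p+p')(pq'+qp')=(q+q')(1+pp'-qq')$, the square bracket in Equation~\ref{eq:A} equals $-\sigma_1(q+q')(Y_1-\sigma_1\sigma_2Y_2)$, where
\[
Y_1=1+pp'-qq'+\sigma_2(p+p'),\qquad Y_2=pq'+qp'+\sigma_2(q-q').
\]
Column $\e2$ of the matrix $(p+E(q))(p'+E(q'))$ has diagonal entry $Y_1$ and off-diagonal entry $iY_2$. Hence
\[
Y_1-\sigma_1\sigma_2Y_2=\Sigma\cdot\big[U(p+E(q))(p'+E(q'))\big]_{\e1\e2}.
\]
Finally $E(q)^2=p^2$, so $(p+E(q))X(q)=(p+E(q))e^{B^2(-q^2+\alpha(p+q))}$, and likewise for $p',q'$. Altogether,
\begin{equation}\label{eq:form}
(-1)^{j+k}\frac{A^{j,k}e^{g_{j,k}}}{i(z-w)}\,dw\,dz
=2\sigma_2\Sigma\cdot\bigg[U\Big(1+\frac{E(q)}p\Big)X(q)\Big(1+\frac{E(q')}{p'}\Big)X(q')^{-1}\bigg]_{\e1\e2}\frac{dq\,dq'}{q-q'}.
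\end{equation}

There is no pole at $z=w$ unless $j=k=0$. Indeed, if $k=1$ then $q'=-q$ at $z=w$. If $(j,k)=(1,0)$ then $q'=q$ and $p'=-p$ at $z=w$, so the matrix product vanishes. For $j=k=0$, Equation~\ref{eq:A} shows that $A^{0,0}(w,w)$ is $-4$ times the integrand of $I_0$.

\textit{The contours.} On an unbounded descent path, $\varphi_k(w)=-2iw+O(|w|^{1/2})$ has constant imaginary part and decreasing real part, so $\arg w\to-\pi/2$. The integrands therefore decay exponentially along the ends of the contours, and between these ends and the adjacent cuts. Their singularities at $\pm i/4$ are integrable. Where a contour touches a cut we pull it slightly off, which does not change the integrals.

If $\alpha\ge-1/\sqrt2$, no point of $\CC_0$ lies above $\CC_0'$. Suppose that $\alpha<-1/\sqrt2$. We have $\re\varphi_0(\bar w)=-\re\varphi_0(w)$, and $\pm\eta$ are real. So, away from $\pm\eta$, the function $\re\varphi_0$ is negative on the two descent paths and positive on their mirror images. Thus $\CC_0$ and $\CC_0'$ meet only at $\pm\eta$, where they cross, and the part of $\CC_0$ above $\CC_0'$ is its arc from $\eta$ to $-\eta$. In all cases the two contours meet only at nonzero angles, so $1/|z-w|$ is locally integrable.

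For fixed $w$, move the $z$-contour up onto the two sides of the upper cut. This leaves the inner integral unchanged, except that it adds $2\pi A^{0,0}(w,w)$ when $j=k=0$ and $w$ lies above $\CC_0'$. The new inner integral is holomorphic in $w$ off the cuts, so we can then move the $w$-contour down onto the two sides of the lower cut. Call the resulting integrals $\tilde I^{j,k}$. They equal $I^{j,k}$, except that for $\alpha<-1/\sqrt2$
\[
\tilde I^{0,0}=I^{0,0}+2\pi\int_\eta^{-\eta}A^{0,0}(w,w)\,dw=I^{0,0}+8\pi I_0 .
\]
So for every $\alpha<0$ we have $\sum_{j,k}(-1)^{j+k}\tilde I^{j,k}=32\pi^2\psi^*$.

\textit{The sum.} We evaluate this sum with Equation~\ref{eq:form}. As $z$ goes around the upper cut from right to left, $q'=it$ with $t$ increasing from $-\infty$ to $\infty$. The two values of $j$ give opposite values of $p'$. Summing over $j$ therefore replaces $(1+E(q')/p')\,dq'$ by $2i\,dt$.

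As $w$ goes around the lower cut, $|q|$ first decreases from $\infty$ to $1$ with $p=-i\sqrt{q^2-1}$, and then returns to $\infty$ with $p=i\sqrt{q^2-1}$. The two values of $k$ give the two signs of $q$. Summing over both sides and over $k$ therefore replaces $(1+E(q)/p)\,dq$ by
\[
\frac{2\sgn(q)E(q)}{i\sqrt{q^2-1}}\,dq,\qquad|q|>1 .
\]
Comparing with Equation~\ref{eq:J}, we find $32\pi^2\psi^*=8\sigma_2\Sigma\cdot4\pi^2\,\mathsf J(\xi,\xi)_{\e1\e2}$.
\end{proof}

\section{Asymptotics of $\KK_a^{-1}$}\label{sec:plane}

Let $\Delta(\theta)=4-2\cos\theta_1-2\cos\theta_2$ and $\mu=2h^2/a$, so that $4+\mu=4\chi(a)$. The massive Green function and the potential kernel of $\mathbb Z^2$ are
\[
G(k,l)=\int_{[-\pi,\pi]^2}\frac{\cos(k\theta_1+l\theta_2)}{\Delta(\theta)+\mu}\,\frac{d\theta}{4\pi^2},\qquad
\pk(k,l)=\int_{[-\pi,\pi]^2}\frac{1-\cos(k\theta_1+l\theta_2)}{\Delta(\theta)}\,\frac{d\theta}{4\pi^2}.
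\]
Both are invariant under the symmetries of $\mathbb Z^2$ that fix the origin.

\subsection{The coefficients $c_0$ and $c_2$}

\begin{lemma}\label{lem:c}
With $k,l$ as in Equation~\ref{eq:kl},
\[
c_0=(-1)^{k+l}\big(\pk(k+1,l)-\pk(k,l)\big),\qquad
c_2=\frac{\pk(k,l)+\pk(k+1,l)}2-\frac{\log2}\pi .
\]
\end{lemma}

\begin{proof}
Define $\beta\ge0$ by $\cosh\beta=2-\cos\theta_2$, and integrate over $\theta_1$ by residues. Then substitute $z=-e^{-\beta}$, so that $2\cos\theta_2=4+z+z^{-1}$, $2\sin\theta_2=-(1+z)Q(z)/z$ and $\cos l\theta_2=(-1)^l\tau_l(z)$. This gives
\begin{equation}\label{eq:pk}
\pk(k,l)=\frac1\pi\int_0^\pi\frac{1-e^{-k\beta}\cos l\theta_2}{2\sinh\beta}\,d\theta_2
=\frac1\pi\int_{-1}^{z_*}\frac{1-(-1)^l(-z)^k\tau_l(z)}{(1+z)Q(z)}\,dz .
\end{equation}
It follows that
\[
\pk(j+1,l)-\pk(j,l)=\frac{(-1)^l}\pi\int_{-1}^{z_*}\frac{(-z)^j\tau_l(z)}{Q(z)}\,dz\qquad(j\ge0).
\]
This proves the formula for $c_0$. It also shows that the first integral in Equation~\ref{eq:c2} contributes $\frac12\big(\pk(k,l)+\pk(k+1,l)\big)-\pk(0,l)$ to $c_2$.

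Next, $b'(z)=-1/((1+z)Q(z))$, $b(z_*)=-\log2$, $\tau_l(z_*)=1$ and $\tau_l(-1)=(-1)^l$. Integrating Equation~\ref{eq:pk} by parts for $k=0$ therefore gives
\[
\pk(0,l)-\frac{\log2}\pi=\frac{(-1)^l}\pi\Big(-\log2-\int_{-1}^{z_*}\tau_l'(z)b(z)\,dz\Big),
\]
which is the rest of $c_2$.
\end{proof}

\subsection{Asymptotics}

\begin{lemma}\label{lem:G}
For fixed $k,l$, as $h\to0$,
\[
G(0,0)=\frac1{2\pi}\log\frac4h+O(h),\qquad G(k,l)=G(0,0)-\pk(k,l)+O(h^2|\log h|).
\]
\end{lemma}

\begin{proof}
The complete elliptic integral of the first kind, with modulus $0<\varrho<1$ and $\varrho'=\sqrt{1-\varrho^2}$, satisfies \cite[19.5.1, 19.12.1]{DLMF}
\begin{equation}\label{eq:elliptic}
\mathbf K(\varrho)=\frac\pi2\sum_{j\ge0}\binom{2j}j^2\Big(\frac\varrho4\Big)^{2j}
=\log\frac4{\varrho'}+O\big(\varrho'^2|\log\varrho'|\big)\qquad(\varrho\to1).
\end{equation}
There are $\binom{2j}j^2$ closed walks of length $2j$ from the origin of $\mathbb Z^2$. So, with $\varrho=1/\chi(a)$,
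\[
G(0,0)=\sum_{j\ge0}\binom{2j}j^2(4+\mu)^{-2j-1}=\frac\varrho{2\pi}\mathbf K(\varrho).
\]
Since $\varrho'=(1-a^2)/(1+a^2)=h+O(h^2)$, the first claim follows. For the second, $(1-\cos(k\theta_1+l\theta_2))/\Delta$ is bounded, so
\[
G(k,l)-G(0,0)+\pk(k,l)=\int_{[-\pi,\pi]^2}\frac{1-\cos(k\theta_1+l\theta_2)}{\Delta}\,\frac{\mu}{\Delta+\mu}\,\frac{d\theta}{4\pi^2}=O\big(\mu\,G(0,0)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\KK_a^*$ be the conjugate transpose of $\KK_a$. By Equation~\ref{eq:K},
\[
(\KK_a^*\KK_af)(x)=a\Big((4+\mu)f(x)+\sum_{e\in\{\pm e_1,\pm e_2\}}f(x+2e)\Big).
\]
Indeed, two consecutive collinear edges have weights $a$ and $1$, while the two paths between opposite corners of a face have equal weights and phases $i$ and $-i$. Since $\mu>0$, this operator is invertible on bounded functions, by a Neumann series. The entry of its inverse between $x$ and $x+2ke_1+2le_2$ is $a^{-1}(-1)^{k+l}G(k,l)$, and all other entries vanish. By Theorem~\ref{thm:formula},
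\[
\KK_a^{-1}(\cdot,y)=(\KK_a^*\KK_a)^{-1}\KK_a^*\mathbf 1_y .
\]

Now let $k,l$ be as in Equation~\ref{eq:kl}. Exactly two neighbors $x',x''$ of $y$ lie in the lattice $x+2\mathbb Ze_1+2\mathbb Ze_2$. Up to a symmetry of that lattice, their coordinates in it are $(k,l)$ and $(k+1,l)$. Both edges $(x',y)$ and $(x'',y)$ have phase $\Sigma=\Sigma(x,y)$, and $\overline\Sigma=1/\Sigma$. The definition of $\zeta$ gives
\[
\zeta':=\zeta(x',y)=-\zeta(x'',y)=(-1)^{k+l}\zeta(x,y),
\]
so the two edges have weights $a^{(1+\zeta')/2}$ and $a^{(1-\zeta')/2}$. Hence
\[
\Sigma\cdot\KK_a^{-1}(x,y)=(-1)^{k+l}\Big(a^{-(1-\zeta')/2}\,G(k,l)-a^{-(1+\zeta')/2}\,G(k+1,l)\Big).
\]
Since $a^{-(1\mp\zeta')/2}=1+\frac h2(1\mp\zeta')+O(h^2)$ and $G=O(|\log h|)$, the right-hand side equals
\[
(-1)^{k+l}\Big(1+\frac h2\Big)\big(G(k,l)-G(k+1,l)\big)-\zeta(x,y)\,h\,\frac{G(k,l)+G(k+1,l)}2+O(h^2|\log h|).
\]
Lemmas~\ref{lem:G} and~\ref{lem:c} turn this into the stated expansion.
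\end{proof}

\end{document}
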